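# Exponentially long soliton transport in finite-gap quasi-periodic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study moving Kerr solitons in quasi-periodic lattices with finitely many spectral gaps. This class contains the optimized lattices proposed by Sukhorukov, and its modulation need not be weak. For Diophantine modulation frequencies and almost every self-focusing carrier in every band, we prove that an accurately launched soliton of small amplitude $\varepsilon$ keeps its profile and velocity, up to exponentially small errors, over a distance $\exp(c\,\varepsilon^{-a})$ with $a>0$. For periodic and homogeneous lattices we obtain $a=1$. The range previously proved for the homogeneous lattice was of order $\varepsilon^{-4}$.

---

Solitons that move across a lattice can carry light between the channels of a waveguide array [1], or atoms between the wells of a trap array [2], without spreading. A lattice has no continuous translational symmetry, however, so a moving soliton is expected to radiate, slow down and perhaps stop. Its usefulness depends on how far it travels before this happens.

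The question is especially difficult in quasi-periodic structures. Several modulation frequencies produce Bragg scattering at a dense set of their combinations, and typically open infinitely many mini-gaps. Sukhorukov [3] proposed to close these mini-gaps by deriving the couplings from stationary solutions of the vector Ablowitz–Ladik system. In his simulations, discrete and gap solitons crossed such lattices with little loss. Moving gap solitons were later found numerically in other quasi-periodic potentials [4]. The analytical part of Ref. [3], however, concerns only the linear spectrum. The Kerr term regenerates the mixed frequencies, because the intensity of a Bloch wave is itself quasi-periodic. Closing the mini-gaps therefore does not by itself bound the radiation or exclude an instability.

In this Letter, we prove that such lattices transport broad solitons over exponentially long distances. The result holds for the full nonlinear equation, in every band, and at velocities that need not be small. We formulate an explicit four-wave-mixing condition on the carrier wave and show that almost every carrier satisfies it. We then construct a travelling pulse with an exponentially small residual, and show that its perturbations grow at most polynomially over an exponentially long range.

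We consider the discrete nonlinear Schrödinger equation
$$
i\frac{dE_n}{dz}+(HE)_n+|E_n|^2E_n=0,\qquad (HE)_n=C_{n-1}E_{n-1}+C_nE_{n+1}+V_nE_n, \tag{1}
$$
with couplings $C_n>0$, real detunings $V_n$ and conserved power $\|E\|^2=\sum_n|E_n|^2$. The defocusing case reduces to Eq. (1) by $E_n\to(-1)^n\bar E_n$, $V_n\to-V_n$.

For the homogeneous lattice, asymptotic calculations predict that a soliton of small amplitude $\varepsilon$ radiates exponentially weakly [5]. The closest rigorous result is due to Bernier and Faou [6]. They followed solitons with velocities $O(\varepsilon)$ up to $z\sim\varepsilon^{-4}$ in our units, and noted that exponentially long stability is expected. Pulses with small tails have been constructed on exponentially long scales for homogeneous wave equations [7]. In periodic media such constructions reach polynomial scales [8, 9], and Ref. [9] points out that the exponential result does not obviously carry over. For quasi-periodic lattices there are theorems on linear ballistic transport [10] and on long-time nonlinear localization [11], but we know of none on moving solitons.

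We call a lattice *finite-gap* if the spectrum of $H$ consists of $g+1$ disjoint intervals, on which the diagonal Green's function has purely imaginary boundary values. These lattices and their Bloch waves are given by theta functions. We use the following standard properties (Chs. 8 and 9 of Ref. [12]; Secs. 2 and 3 of Ref. [13]).

- There are analytic functions $C,V$ on the $g$-torus, and frequencies $K=(K_1,\dots,K_g)$, such that $C_n=C(nK)$ and $V_n=V(nK)$.
- The Bloch waves $e^{ikn}u(k,nK)$, normalized to unit mean intensity, are complete and orthonormal with respect to $dk/2\pi$ on the circle. The function $u$ is analytic on the torus, uniformly in $k$. In each band it is also analytic in $k$, up to and including the edges.
- The propagation constant $\beta(k)$ is even, decreases on $(0,\pi)$, and jumps across the $j$th gap at $k=\pm K_j/2$. If $\beta_j$ are the band edges, then
$$
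\beta'(k)^2=R(\beta(k)),\qquad R(\lambda)=-\frac{\prod_{j=1}^{2g+2}(\lambda-\beta_j)}{\prod_{j=1}^{g}(\lambda-\lambda_j)^2}, \tag{2}
$$
where one $\lambda_j$ lies inside each gap.

The Bragg wavenumbers $K_j/2$ and the maximal inverse localization length in each gap can be prescribed freely [14].

The quasi-periodic lattices of Ref. [3] belong to this class. This reflects their integrability [15] and can be checked directly. They have $V_n=0$ and $C_n=\sqrt{a_na_{n+1}}$, where
$$
a_n=a_*+\sum_j(\psi_n^{(j)})^2,\qquad a_n\big(\psi^{(j)}_{n+1}+\psi^{(j)}_{n-1}\big)=\rho_j\psi^{(j)}_n .
$$
Here $a_*>0$, and complex components are split into real ones. Define
$$
F_n=a_*+\sum_j\frac{\lambda^2(\psi_n^{(j)})^2}{\lambda^2-\rho_j^2},\qquad J_n=\frac\lambda2+\sum_j\frac{\lambda\rho_j\psi_n^{(j)}\psi_{n+1}^{(j)}}{\lambda^2-\rho_j^2}.
$$
Substitution gives $a_n(J_n+J_{n-1})=\lambda F_n$ and $a_n(F_{n+1}-F_{n-1})=\lambda(J_n-J_{n-1})$. Hence $\Delta=J_n^2-F_nF_{n+1}$ is independent of $n$. The solutions of these two recurrences are spanned by $F_n=y_n\tilde y_n$, $J_n=(y_n\tilde y_{n+1}+y_{n+1}\tilde y_n)/2$, where $y$ and $\tilde y$ solve $a_n(y_{n+1}+y_{n-1})=\lambda y_n$. For large $\lambda$, boundedness selects the two solutions that decay at opposite ends, so $(\lambda-H)^{-1}_{nn}=F_n/(2a_n\sqrt\Delta)$. The square of this function is real and rational. The spectrum therefore consists of finitely many intervals, on which the Green's function is imaginary, and possibly isolated eigenvalues. Quasi-periodicity excludes the latter.

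The mixed frequencies form the group $M$ of numbers $\mu=\mathbf m\cdot K$ mod $2\pi$, with $\mathbf m\in\mathbb Z^g$. We denote by $|\mu|$ the order of $\mu$, that is, the least possible value of $\sum_j|m_j|$. Distance from zero on the circle is written $|\cdot|_{\mathbb T}$. Let $\Gamma$ be the closure of $\{nK\}$ in the torus, with its normalized invariant measure and its harmonics $e_\mu$, defined by $e_\mu(nK)=e^{i\mu n}$.

The label $k$ of a Bloch wave may be shifted by an element of $M$ if $u$ is changed accordingly. For each gap we use this freedom to exchange the labels of two short intervals, $(K_j/2,K_j/2+q_0)$ and $(-K_j/2,-K_j/2+q_0)$. Each branch is then joined to its analytic continuation through the band edge. Thus $\beta$ and $u$ are analytic on finitely many closed arcs, separated by jumps. By Eq. (2), each band edge is a nondegenerate extremum inside an arc, and its label satisfies $2k\in M$. The two waves with a given $\beta$ have opposite slopes, and the sum of their labels lies in a fixed finite subset of $M$. For some $0<b<1$,
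$$
u(k,\theta)=\sum_{\mu\in M}u_\mu(k)e_\mu(\theta),\qquad |u_\mu|+|\partial_ku_\mu|\le{\rm const}\cdot e^{-3b|\mu|}. \tag{3}
$$
We assume the Diophantine condition
$$
|\mu|_{\mathbb T}\ge\gamma_0|\mu|^{-\tau_0}\qquad(0\ne\mu\in M) \tag{4}
$$
for some $\gamma_0>0$. It holds for almost all $K$ if $\tau_0>g$. For a periodic lattice $M$ is finite, and we take $\tau_0=0$.

Four-wave mixing converts two carrier quanta into a pair of other waves. This process is dangerous when one member of the pair travels with the soliton, as in the oscillatory instabilities of stationary gap solitons [16]. We call a carrier $\kappa_0$ with $\beta''(\kappa_0)<0$ *admissible*, with exponent $\tau\ge0$, if two conditions hold. First, the roots $\kappa_0,\kappa_1,\dots$ of $\beta'(k)=\beta'(\kappa_0)$ are simple, and none is an end point of an arc. Second, for some $\gamma>0$ and all $(l,\mu)\ne(0,0)$,
$$
\big|\beta(\kappa_l)+\beta(2\kappa_0-\kappa_l+\mu+q)-2\beta(\kappa_0)\big|\ge\frac{\gamma}{(1+|\mu|)^{\tau}}\quad\text{whenever}\quad|q|\le\frac{\gamma}{(1+|\mu|)^{\tau}}. \tag{5}
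$$
The roots are finite in number. They have distinct values of $\beta$, since two different waves with equal $\beta$ have opposite nonzero slopes. Taking $l=0$ and $q=-\mu$ also shows that $|\mu|_{\mathbb T}>\gamma(1+|\mu|)^{-\tau}$ for $\mu\ne0$.

We can now state the key result. Let $\kappa_0$ be admissible, fix any real $\xi$, and put
$$
\alpha=-\tfrac12\beta''(\kappa_0),\qquad \chi=\int_\Gamma|u(\kappa_0,\theta)|^4d\theta,\qquad U(X)=\sqrt{2\alpha/\chi}\,{\rm sech}\,X,
$$
$$
\kappa=\kappa_0+\varepsilon\xi,\qquad v=-\beta'(\kappa),\qquad \beta_\varepsilon=\beta(\kappa)+\alpha\varepsilon^2 .
$$

*There is $c>0$ such that, for every sufficiently small $\varepsilon$, a profile $\Psi(X,\theta)$ exists with the following properties. For any launch position $x_0$, the travelling pulse*
$$
S_n(z)=\varepsilon\,e^{i(\kappa n+\beta_\varepsilon z)}\,\Psi\big(\varepsilon(n-x_0-vz),\,nK\big) \tag{6}
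$$
*has norm of order $\varepsilon^{1/2}$. Replacing $\Psi$ by $\Psi_0=U(X)u(\kappa_0,\theta)$ changes it by $O(\varepsilon^{3/2})$ in norm, uniformly in $z$. For every $z_1$ with $\varepsilon^{-1}\le z_1\le\exp(c\,\varepsilon^{-1/(1+\tau)})$, the solutions of Eq. (1) satisfy*
$$
\|E(0)-S(0)\|\le z_1^{-20}\quad\Longrightarrow\quad\|E(z)-S(z)\|\le z_1^{-10}\quad\text{for }0\le z\le z_1. \tag{7}
$$

*Under condition (4), the following carriers are admissible.*

*(a) Almost every $\kappa_0$ with $\beta''(\kappa_0)<0$, for any $\tau>\max(\tau_0,g)$. If the lattice is periodic, one may take $\tau=0$.*

*(b) The top of the spectrum, with $\tau=2\tau_0$. The same holds for the top of any other band, provided that for each remaining edge $\beta_j$ the value $2\beta(\kappa_0)-\beta_j$ either lies outside the spectrum or has a wavenumber $p$ with $\inf_\mu(1+|\mu|)^{\tau_0}|2p+\mu|_{\mathbb T}>0$.*

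*(c) Every $|\kappa_0|<\pi/2$ in the homogeneous lattice, with $\tau=0$.*

Every band has $\beta''<0$ near its top, so case (a) provides moving solitons in all bands. The exponents 10 and 20 are not optimized.

We first verify (a)–(c). Put $\tilde\lambda=2\beta(\kappa_0)-\beta(\kappa_l)$. If $\tilde\lambda$ lies outside the spectrum, Eq. (5) is immediate for this $l$. Suppose it lies inside a band and is not a value of $\beta$ at a jump. Then $|\beta(k)-\tilde\lambda|$ is at least a constant times the distance from $k$ to the two roots $p$ of $\beta(p)=\tilde\lambda$. Hence Eq. (5) follows if, for both roots, the mismatch $h=2\kappa_0-\kappa_l-p$ satisfies
$$
\inf_\mu\,(1+|\mu|)^\tau|h+\mu|_{\mathbb T}>0 .
$$
By the Borel–Cantelli lemma this holds for almost all $h$ when $\tau>g$. When $M$ is finite it holds with $\tau=0$ for all $h\notin M$.

For $l=0$, one root gives $h=0$. Only $\mu\ne0$ is then required, and Eq. (4) applies. The other root gives $h\in2\kappa_0+M$, which is acceptable for almost all $\kappa_0$.

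For $l\neq0$, we discard finitely many $\kappa_0$, so that the roots $\kappa_l$ are simple, lie inside the arcs and are locally analytic in $\kappa_0$. A nonconstant analytic function pulls null sets back to null sets. It therefore suffices to show that neither $\tilde\lambda$ nor $h$ is locally constant. Their derivatives are
$$
\frac{d\tilde\lambda}{d\kappa_0}=\Big(2-\frac{d\kappa_l}{d\kappa_0}\Big)\beta'(\kappa_0),\qquad \frac{dh}{d\kappa_0}=\Big(2-\frac{d\kappa_l}{d\kappa_0}\Big)\Big(1-\frac{\beta'(\kappa_0)}{\beta'(p)}\Big). \tag{8}
$$
Let $\lambda=\beta(\kappa_0)$ and $x=\beta(\kappa_l)\ne\lambda$, so that $R(x)=R(\lambda)$ and $x+\tilde\lambda=2\lambda$. If the first bracket vanishes identically, then $\tilde\lambda$ is constant and $R(2\lambda-\tilde\lambda)\equiv R(\lambda)$. This contradicts $R\sim-\lambda^2$ at infinity. If the last bracket vanishes identically, then also $R(\tilde\lambda)=R(\lambda)$. Continue the algebraic function $x(\lambda)$ to large $\lambda$. There the solutions of $R(\cdot)=R(\lambda)$ are $\lambda$ itself, one of the form $-\lambda+O(1)$, and bounded ones. Two of them add up to $2\lambda$ only if both equal $\lambda$, which contradicts $x\not\equiv\lambda$. This proves (a).

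In case (b) the roots $\kappa_l$ are the band edges. For $l=0$ we combine Eq. (4) with the bound $|\beta(k)-\beta(\kappa_0)|\ge{\rm const}\,|k-\kappa_0|_{\mathbb T}^2$. For $l\ne0$ we choose $q_0$ so that the jumps avoid the values $\tilde\lambda$. Since $2h\in-2p+M$, the stated hypothesis gives the required bound on $h$. At the top of the spectrum, every $\tilde\lambda$ with $l\neq0$ lies above all bands.

In case (c) we may take $\beta=2\cos k$. Then $M=\{0\}$ and $\kappa_1=\pi-\kappa_0$. The left side of Eq. (5) at $q=0$ equals $8\cos^3\kappa_0>0$, as required.

We now turn to the soliton. Introduce a small number $\delta$ and two large scales,
$$
L=(\delta/\varepsilon)^{1/(1+\tau)},\qquad B=\varepsilon^{-2}L^{-\tau}. \tag{9}
$$
They satisfy $\varepsilon L=\delta L^{-\tau}\le\delta$ and $B\ge\max(L^2/\delta^2,1/\varepsilon)$. The signs $\lesssim$ and $\gtrsim$ hide positive constants that depend only on the lattice, $\kappa_0$, $\tau$ and $\xi$. We fix $\delta$ small in terms of these constants, and take $\varepsilon$ small last.

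Let $k_l=\kappa_l+O(\varepsilon)$ be the roots of $\beta'(k)=\beta'(\kappa)$, with $k_0=\kappa$. Since they are simple, $|\beta'(k)-\beta'(\kappa)|\gtrsim\min_l|k-k_l|_{\mathbb T}$. For $y=(Q,\mu)\in\mathbb R\times M$, put $|y|=|Q|+|\mu|$. Equation (5) gives
$$
\big|2\beta(\kappa)+\varepsilon Q\beta'(\kappa)-\beta(k_l)-\beta(2\kappa-k_l+\varepsilon Q+\mu)\big|\gtrsim L^{-\tau} \tag{10}
$$
for $|y|\le10L$ and $(l,\mu)\ne(0,0)$.

To make the problem autonomous in the moving frame, we treat the envelope coordinate $X\in\mathbb R$ and the lattice phase $\theta\in\Gamma$ as independent. Put $Z=\varepsilon^2z$. Expression (6), with $\Phi(Z;X,\theta)$ in place of $\Psi$, solves Eq. (1) if
$$
i\partial_Z\Phi=D\Phi-|\Phi|^2\Phi, \tag{11}
$$
where
$$
\varepsilon^2D\Phi=\big(\beta_\varepsilon+i\varepsilon v\partial_X-V(\theta)\big)\Phi-e^{i\kappa}C(\theta)\Phi(X+\varepsilon,\theta+K)-e^{-i\kappa}C(\theta-K)\Phi(X-\varepsilon,\theta-K).
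$$
The functions $\phi_y=(2\pi)^{-1/2}e^{iQX}e_\mu(\theta)\,u(\kappa+\varepsilon Q+\mu,\theta)$ satisfy $D\phi_y=d(y)\phi_y$, with
$$
d(y)=\alpha+\varepsilon^{-2}\big[\beta(\kappa)+\varepsilon Q\beta'(\kappa)-\beta(\kappa+\varepsilon Q+\mu)\big]. \tag{12}
$$
They are complete and orthonormal in $L^2(\mathbb R\times\Gamma)$. Indeed, in the ordinary Fourier variable the Bloch expansion is the unitary map $f(k)\mapsto\sum_\mu u_\mu(k-\mu)f(k-\mu)$. A summable combination of distinct shifts vanishes only if all its coefficients do. Unitarity can thus be read off shift by shift, and it says that the matrix $u_{\mu'-\mu}(k+\mu)$ is unitary for almost every $k$.

Let $\Pi$ be the projection onto the $\phi_y$ with $y$ in the box $\Lambda=\{|y|\le2L\}$. In this box, Taylor's formula and Eq. (10) with $l=0$ give
$$
|d(Q,0)-\alpha(1+Q^2)|\lesssim\varepsilon(1+|Q|)^3\lesssim\delta(1+Q^2),\qquad |d(Q,\mu)|\gtrsim B\quad(\mu\ne0). \tag{13}
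$$
Following the removal of aliasing terms in Ref. [6], we define the profile by a truncated equation,
$$
D\Psi=\Pi\big(|\Psi|^2\Psi\big),\qquad \Pi\Psi=\Psi. \tag{14}
$$
To solve it we use Weinstein's results [17] on the operators $\mathcal L_+=\alpha(1-\partial_X^2)-3\chi U^2$ and $\mathcal L_-=\alpha(1-\partial_X^2)-\chi U^2$. Their kernels are spanned by $U'$ and $U$, respectively. Their quadratic forms dominate the squared $H^1$ norm on $\{U,U'\}^\perp$ and on $\{U\}^\perp$, respectively.

We work with the norm
$$
\|\Phi\|_b=\sum_\mu\big\|(1+|Q|)\,e^{b|y|}\,\hat\Phi(Q,\mu)\big\|_{L^2(dQ)},
$$
where $\hat\Phi$ is the ordinary Fourier transform. By Young's inequality, multiplication is bounded in this norm. Also $\|\Psi_0\|_b<\infty$, because $b<\pi/2$.

Let $\mathcal G=\Pi D^{-1}$, and let $\mathcal G_0$ be $[\alpha(1+Q^2)]^{-1}$ times the projection onto $u(\kappa_0,\cdot)$. Then $\Psi_0=\mathcal G_0(|\Psi_0|^2\Psi_0)$. By Eqs. (3) and (13), $\mathcal G$ differs by $O(\varepsilon)$ in operator norm from $\mathcal G_0$ cut off at $|Q|=2L$. The cutoff changes $\mathcal G_0$ by $O(L^{-2})$, and it changes $\Psi_0$ by an exponentially small amount.

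Consider the following system for $\Psi$ and two real numbers $\nu_1,\nu_2$:
$$
\Psi=\mathcal G\big(|\Psi|^2\Psi+\nu_1i\Psi_0+\nu_2\partial_X\Psi_0\big),\qquad {\rm Re}\langle i\Psi_0,\Psi\rangle={\rm Re}\langle\partial_X\Psi_0,\Psi\rangle=0 .
$$
The point $(\Psi_0,0,0)$ solves it up to $O(\varepsilon)$. As $\varepsilon\to0$, the derivative at this point tends to the one obtained with $\mathcal G_0$. That limit is Fredholm of index zero, since $(1-\partial_X^2)^{-1}U^2$ is Hilbert–Schmidt in the weighted norm. It is also injective. Any null vector has the form $f(X)u(\kappa_0,\theta)$, pairing with the kernels of $\mathcal L_\pm$ gives $\nu_1=\nu_2=0$, and the constraints then give $f=0$.

The contraction principle now yields a solution with $\|\Psi-\Psi_0\|_b\lesssim\varepsilon$. By phase and translation invariance, $D\Psi-\Pi(|\Psi|^2\Psi)$ has zero real inner product with $i\Psi$ and $\partial_X\Psi$. This forces $\nu_1=\nu_2=0$, so Eq. (14) holds.

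The residual of $\Psi$ in Eq. (11) is $(1-\Pi)(|\Psi|^2\Psi)$. By Eq. (3), passing between Fourier and Bloch coefficients is bounded both in $\|\cdot\|_b$ and in the same norm with $b=0$. The residual is therefore $O(e^{-2bL})$ in the latter norm. We return to the lattice using $\sum_n|f(X+\varepsilon n)|^2\lesssim\varepsilon^{-1}\|f\|_{H^1}^2$. This proves the $O(\varepsilon^{3/2})$ statement below Eq. (6), and gives
$$
\big\|i\,dS/dz+HS+|S|^2S\big\|\lesssim\varepsilon^{5/2}e^{-2bL}. \tag{15}
$$

The small residual is not sufficient, because Gronwall's inequality would control the error only for $Z\lesssim L$. We must therefore bound the growth of perturbations. Linearizing Eq. (11) and its conjugate at $\Psi$ gives $i\partial_Zw=\sigma_3Aw$ for $w=(w_+,w_-)$, where $\sigma_3={\rm diag}(1,-1)$ and
$$
A=\begin{pmatrix}D&0\\0&\bar D\end{pmatrix}-W,\qquad W=\begin{pmatrix}2|\Psi|^2&\Psi^2\\ \bar\Psi^2&2|\Psi|^2\end{pmatrix}.
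$$
We expand $w_+$ in $\phi_y$ and $w_-$ in $\bar\phi_{-y}$. The mode $(s,y)$, with $s=\pm1$, then has Bloch wavenumber $p_s(y)=\kappa+s(\varepsilon Q+\mu)$. By Eq. (3), the bound on $\|\Psi\|_b$ and the Cauchy–Schwarz inequality, the kernel of $W$ obeys
$$
|W_{ss'}(y,y')|\lesssim e^{-b|y-y'|}. \tag{16}
$$
Let $T=A-\zeta\sigma_3$ with ${\rm Im}\,\zeta=\eta$. Thus $T=t-W$, where $t_s(y)=d(sy)-s\zeta$ is diagonal. We will prove that, for a small $c_1>0$ and uniformly in ${\rm Re}\,\zeta$,
$$
Tw=f\quad\Longrightarrow\quad\|w\|\lesssim L^2\eta^{-5}\|f\|\qquad\big(e^{-c_1L}\le\eta\le\|W\|+1\big). \tag{17}
$$
The proof separates regular modes from isolated singular clusters, as in multiscale analysis [18], and uses exponential weights [19].

Call a mode *singular* if it is both nearly resonant and nearly co-moving, that is,
$$
|{\rm Re}\,t_s(y)|\le L^2\quad\text{and}\quad|p_s(y)-k_l|_{\mathbb T}\le\varepsilon L\ \text{ for some } l .
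$$
All other modes are *regular*. A regular mode has either $|t_s|>L^2$ or
$$
|\partial_Qt_s|=\varepsilon^{-1}|\beta'(p_s)-\beta'(\kappa)|\gtrsim L .
$$
On a unit interval of $Q$, the function ${\rm Re}\,t_s$ has a bounded number of monotone pieces, and $|t_s|\ge\eta$ everywhere. Integrating over the regular part of such an interval gives
$$
\int\frac{dQ}{|t_s|}\lesssim\frac{\ln(2+L/\eta)}{L}\lesssim c_1+\frac{\ln L}{L}. \tag{18}
$$
Thus exactly resonant waves are harmless, even for exponentially small $\eta$, provided they leave the soliton.

Let $\varphi(y)$ be $b/2$ times the smaller of $L$ and the distance from $y$ to the singular modes. The kernel of $e^{\varphi}We^{-\varphi}$ is $\lesssim e^{-b|y-y'|/2}$. Apply the Schur test with test function $|t|^{-1/2}$. For small $c_1$, Eq. (18) shows that $|t|^{-1/2}e^{\varphi}We^{-\varphi}|t|^{-1/2}$ has norm at most $1/2$ on the regular modes. The same holds with $\varphi=0$. The restriction of $T$ to regular modes therefore has an inverse of norm at most $2/\eta$, with or without the weight.

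Now write $w_{\rm reg}=T_{\rm reg}^{-1}(f+Ww_{\rm sing})_{\rm reg}$ and use the weighted bound on the second term. We obtain
$$
\|w\|\lesssim\eta^{-1}\big(\|f\|+\|w_{\rm sing}\|\big),\qquad \|w_{\rm far}\|\lesssim\eta^{-1}\big(\|f\|+e^{-bL/2}\|w_{\rm sing}\|\big), \tag{19}
$$
where $w_{\rm far}$ is the part of $w$ at distance at least $L$ from all singular modes.

We next show that the singular modes form well-separated clusters. Each singular mode $(s,y)$ has a *center* $y_*=(Q_*,\mu_*)$, defined by $\mu_*=\mu$, $|Q_*-Q|\le L$ and $p_s(y_*)=k_l$. Since $\partial_Qt_s$ vanishes at the center, Taylor's formula gives $|{\rm Re}\,t_s(y_*)|\lesssim L^2$.

In the sum $t_s(y_*)+t_{-s}(y_*+y')$ the parameter $\zeta$ cancels. What remains is $2\alpha$ plus $\varepsilon^{-2}$ times the expression in Eq. (10), evaluated at $-sy'$. As $L^2\le\delta^2B$, it follows that
$$
|{\rm Re}\,t_{-s}(y_*+y')|\gtrsim B\qquad\text{for }|y'|\le10L,\ (l,\mu')\ne(0,0). \tag{20}
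$$

Consider a second singular mode within $10L$ of $y_*$. If it has the opposite sign, Eq. (20) forces $l=0$ and $\mu'=0$, so its center is $y_*$. Suppose it has the same sign, with root $k_{l'}$. Comparing $t_s$ at the two centers gives $|\beta(k_l)-\beta(k_{l'})|\lesssim\varepsilon L\le\delta$, hence $l'=l$. The centers then differ by some $(Q',\mu')$ of size at most $11L$ with $\varepsilon Q'+\mu'\equiv0$ mod $2\pi$. Thus $|\mu'|_{\mathbb T}\le11\delta L^{-\tau}$, and the remark after Eq. (5) gives $\mu'=0$ and $Q'=0$. Distinct centers are therefore more than $9L$ apart.

We claim that the restriction of $T$ to each box $y_*+\Lambda$, with both signs included, satisfies
$$
T_{\rm box}w=f\quad\Longrightarrow\quad\|w\|\lesssim L^2\eta^{-3}\|f\|. \tag{21}
$$
In every box, the imaginary part of $\langle w,T_{\rm box}w\rangle$ gives
$$
\eta\,\big|\|w_+\|^2-\|w_-\|^2\big|\le\|w\|\,\|f\|. \tag{22}
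$$
If $l\ne0$, Eq. (20) yields $\|w_{-s}\|\lesssim(\|w\|+\|f\|)/B$. Together with Eq. (22), this gives $\|w\|\lesssim\|f\|/\eta$, which implies Eq. (21).

If $l=0$, then $\varepsilon Q_*+\mu_*\equiv0$. Translation by $y_*$ multiplies all basis functions by $e^{iQ_*X}e_{\mu_*}(\theta)$, so it preserves $W$. It changes $t$ only by a real shift of $\zeta$. We may thus take the box to be $\Lambda$, with $|\zeta|\lesssim L^2$. Here the restriction $A_\Lambda$ is exactly the linearization of Eq. (14), so it annihilates
$$
N_1=(i\Psi,-i\bar\Psi),\qquad N_2=(\partial_X\Psi,\partial_X\bar\Psi).
$$
Write $w=N+w_\perp$, with $N$ in the span of these vectors and $w_\perp$ orthogonal to them. Put $m=\|w_\perp\|+\|f\|$.

We pair the equation $T_{\rm box}w=f$ with three kinds of vectors.

- Pair with $\sigma_3N_j$. The vectors $A_\Lambda\sigma_3N_j=[\sigma_3,W_\Lambda]N_j$ are bounded, so $|\zeta|\,\|N\|\lesssim m$. In particular, $\|w\|\lesssim m/\eta$.
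- Pair with $N_1$. Since $\sigma_3N_1$ is orthogonal to $N_1$ and $N_2$, we get $|\langle\sigma_3N_1,w_\perp\rangle|\lesssim\|f\|/\eta$.
- Pair with $w$ and use Eq. (22). This gives $|\langle w_\perp,Aw_\perp\rangle|=|\langle w,Aw\rangle|\lesssim L^2\eta^{-2}m\|f\|$.

Split $w_\perp=w_0+w_1$ into its parts with $\mu=0$ and $\mu\ne0$. The vector $T_{\rm box}w_\perp=f+\zeta\sigma_3N$ has norm $\lesssim m$. By Eq. (13), $|t|\gtrsim B$ for $\mu\ne0$, so $\|w_1\|\lesssim m/B$. Consequently
$$
\langle w_\perp,Aw_\perp\rangle-\langle w_0,Aw_0\rangle=-\langle w_0,Ww_1\rangle+\langle w_1,f+\zeta\sigma_3N\rangle+\zeta\langle w_1,\sigma_3w_1\rangle=O(m^2/B).
$$

Regard the coefficients of $w_0$ as the Fourier transform of a pair $(f_1+if_2,\,f_1-if_2)$ of functions of $X$. By Eqs. (3) and (13),
$$
\langle w_0,Aw_0\rangle=2\langle f_1,\mathcal L_+f_1\rangle+2\langle f_2,\mathcal L_-f_2\rangle+O(\delta)\|w_0\|_{H^1}^2 .
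$$
Up to $O(\varepsilon)$, the vectors $\sigma_3N_1$, $N_2$ and $N_1$ represent the three constraints $f_1\perp U$, $f_1\perp U'$ and $f_2\perp U$. Weinstein's bounds therefore give
$$
\|w_0\|^2\lesssim|\langle w_0,Aw_0\rangle|+|\langle\sigma_3N_1,w_0\rangle|^2+\sum_j|\langle N_j,w_0\rangle|^2 .
$$
Inserting the preceding estimates, we find $m^2\lesssim L^2\eta^{-2}m\|f\|+m^2/B$. Hence $m\lesssim L^2\eta^{-2}\|f\|$, and Eq. (21) follows.

We now return to the full equation $Tw=f$. The boxes contain all singular modes, and their complement lies in the far region. They are more than $5L$ apart, so by Eq. (16) the coupling between different boxes has norm $\lesssim e^{-bL}$. Apply Eq. (21) in each box, sum the squares, and use Eq. (19):
$$
\|w_{\rm sing}\|\lesssim L^2\eta^{-3}\big(\|f\|+\|w_{\rm far}\|+e^{-bL}\|w\|\big)\lesssim L^2\eta^{-4}\big(\|f\|+e^{-bL/2}\|w_{\rm sing}\|\big).
$$
For $c_1\le b/10$ the last term can be absorbed on the left. The first inequality of Eq. (19) then proves Eq. (17).

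To convert Eq. (17) into a growth bound, we use the Laplace-transform argument of the Gearhart–Prüss theorem [20]. For $\eta\ge\|W\|+1$, the operator $T$ has an inverse of norm at most 1. By Eq. (17) and continuity, it is invertible for all $\eta\ge e^{-c_1L}$. Multiply a solution $w(Z)$ by a cutoff that rises from 0 to 1 on $[0,1]$. The product solves the same equation with a source supported in $[0,1]$, of size $\lesssim\|w(0)\|$. The Paley–Wiener and Plancherel theorems give
$$
\int_1^\infty e^{-2\eta Z}\|w(Z)\|^2\,dZ\lesssim L^4\eta^{-10}\|w(0)\|^2 .
$$
Since $W$ is bounded, $\|w\|$ changes by at most a fixed factor on a unit interval. Choosing $\eta=1/(1+Z)$, we obtain
$$
\|w(Z)\|\lesssim L^2(1+Z)^5\|w(0)\|\qquad\text{for }1\le1+Z\le e^{c_1L}. \tag{23}
$$

This bound also holds on the original lattice. Sampling $w$ at the points $(\varepsilon(n-x_0-vz),\,\theta+nK)$ gives a solution of the linearized lattice equation with launch position $x_0$ and lattice phase $\theta$. Moreover, $\|w\|^2=\varepsilon\int_0^1dx_0\int_\Gamma d\theta\sum_n|w_n|^2$. The propagator in Eq. (23) is thus a direct integral of lattice propagators, and its norm is the essential supremum of theirs. These depend continuously on $(x_0,\theta)$ in operator norm, so the bound holds for each of them. Other values of $x_0$ reduce to $[0,1]$ by shifting $n$ and $\theta$, and a different starting value of $z$ only changes $x_0$.

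Finally, choose $c$ so small that $z_1\le e^{c_1L}$ and $z_1^{21}\le e^{2bL}$. Since $L\le\varepsilon^{-1}\le z_1$, the linearized propagator has norm at most $z_1^8$ on $[0,z_1]$. The residual (15) is at most $z_1^{-21}$. As long as $r=E-S$ satisfies $\|r\|\le z_1^{-10}$, the terms nonlinear in $r$ have norm at most $(3\sup_n|S_n|+\|r\|)\|r\|^2\le z_1^{-20}$. Duhamel's formula gives
$$
\|r(z)\|\le z_1^8\big(z_1^{-20}+z_1\cdot z_1^{-21}+z_1\cdot z_1^{-20}\big)\le3z_1^{-11}<z_1^{-10}.
$$
By continuity, $\|r\|$ never reaches $z_1^{-10}$ on $[0,z_1]$. This completes the proof of Eq. (7).

For comparison, the regime of Ref. [6] is the homogeneous lattice with $\kappa_0=0$ and arbitrary $\xi$. There Eq. (7) extends the range from $\varepsilon^{-4}$ to $e^{c/\varepsilon}$, and case (c) gives the same range at every speed below the maximal group velocity. Our estimate requires a more accurate input than that of Ref. [6], and the exponential range requires exponential accuracy. It also concerns broad solitons, and we have not computed how small $\varepsilon$ must be for the particular lattice simulated in Ref. [3]. The finite-gap design provides the uniform bound (3) and a finite number of co-moving waves. A lattice with dense mini-gaps lacks the piecewise analytic dispersion used here, and we make no claim about soliton lifetimes in that case.

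In conclusion, we have proved that finite-gap quasi-periodic lattices with Diophantine frequencies transport accurately launched, broad Kerr solitons in every band over exponentially long distances, with exponentially small radiation. The exponent is set by the four-wave-mixing condition (5), which involves only the linear dispersion and holds for almost every carrier. This condition can guide the choice of lattice frequencies and launch angles in waveguide arrays and in arrays of atomic traps.

---

[1] D. N. Christodoulides, F. Lederer, and Y. Silberberg, Nature **424**, 817 (2003).

[2] A. Trombettoni and A. Smerzi, Phys. Rev. Lett. **86**, 2353 (2001).

[3] A. A. Sukhorukov, "Enhanced soliton transport in quasi-periodic lattices with short-range aperiodicity," arXiv:nlin/0507027 (2005).

[4] H. Sakaguchi and B. A. Malomed, arXiv:cond-mat/0607068 (2006).

[5] O. F. Oxtoby and I. V. Barashenkov, Phys. Rev. E **76**, 036603 (2007).

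[6] J. Bernier and E. Faou, arXiv:1805.03578 (2018).

[7] M. D. Groves and G. Schneider, Commun. Math. Phys. **278**, 567 (2008).

[8] D. Pelinovsky and G. Schneider, arXiv:0704.2123 (2007).

[9] T. Dohnal, D. E. Pelinovsky, and G. Schneider, arXiv:2304.06214 (2023).

[10] L. Ge and I. Kachkovskiy, Commun. Pure Appl. Math. **76**, 2577 (2023).

[11] H. Cong, Y. Shi, and W.-M. Wang, arXiv:2309.15706 (2023).

[12] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (American Mathematical Society, Providence, 2000).

[13] I. Egorova, J. Michor, and G. Teschl, arXiv:math/0506119 (2005).

[14] A. Eremenko and P. Yuditskii, "Comb functions," arXiv:1109.1464 (2011), Sec. 4.

[15] Yu. B. Suris, Phys. Lett. A **189**, 281 (1994).

[16] D. E. Pelinovsky, A. A. Sukhorukov, and Yu. S. Kivshar, Phys. Rev. E **70**, 036618 (2004).

[17] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); Commun. Pure Appl. Math. **39**, 51 (1986).

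[18] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); W. Craig and C. E. Wayne, Commun. Pure Appl. Math. **46**, 1409 (1993).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[20] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
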